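\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}

\title{A short construction of singular metrics with constant $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hyder and Sire on complete metrics of constant positive $Q$-curvature in the complement of a submanifold, and of its companion for the Navier problem. The equation is solved in integral form, in a weighted sup norm. Duality and an averaging argument in $L^1$ reduce the linear theory to one Liouville theorem. No edge calculus is used.
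\end{abstract}

\tableofcontents

\section{Introduction}

In dimension $n\ge5$, much of the existence theory for constant $Q$-curvature rests on the positivity of the Green function of the Paneitz operator. Gursky and Malchiodi \cite{GM} derived this positivity from pointwise curvature conditions, which Hang and Yang \cite{HY} later relaxed. Under the conditions of \cite{GM}, Hyder and Sire \cite{HS} found metrics of constant $Q$-curvature that blow up along a prescribed submanifold. Our purpose is to give a simpler proof of their theorem.

The second order counterpart is the singular Yamabe problem, which asks for a complete conformal metric of constant scalar curvature outside a closed set $\Sigma$. On the sphere, positive curvature forces $\dim\Sigma\le\frac{n-2}2$, by a theorem of Schoen and Yau \cite{SY}. Mazzeo and Pacard \cite{MP} obtained solutions for submanifolds by placing a radial singular solution on each normal space and correcting it with the help of the edge calculus \cite{Ma}. Their scheme was carried over to fractional operators in \cite{Ao} and to the Paneitz operator in \cite{HS}. Chan and DelaTorre \cite{CD} gave an elementary local construction in the borderline dimension $\frac{n-2}2$. It relies on the stability of the radial solution, which fails in general for the exponents considered here. Recently Li and Zhang \cite{LZ} treated the second order problem on the sphere for nonsmooth $\Sigma$.

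Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge5$. Write $R_g$ for its scalar curvature, $A_g$ for its Schouten tensor and $J_g=\operatorname{tr}A_g$. Its $Q$-curvature and Paneitz operator are
\begin{align*}
Q_g&=-\D J_g-2|A_g|^2+\tfrac n2J_g^2,\\
P_gu&=\D^2u+\operatorname{div}\big((4A_g-(n-2)J_g\,g)(\nabla u,\cdot)\big)+\tfrac{n-4}2Q_gu .
\end{align*}
The metric $u^{\frac4{n-4}}g$ on $M\setminus\Sigma$ has $Q$-curvature $\frac2{n-4}$ precisely when
\begin{equation}\label{eq:main}
P_gu=u^{\frac{n+4}{n-4}},\quad u>0\qquad\text{in }M\setminus\Sigma .
\end{equation}
We prove Theorems 1.1 and 1.2 of \cite{HS}, which read as follows.

\begin{thm}\label{thm1}
Suppose that $R_g\ge0$, $Q_g\ge0$ and $Q_g\not\equiv0$. Let $\Sigma\subset M$ be a smooth closed submanifold of dimension $k$, with $0<k<\frac{n-4}2$. Then $M\setminus\Sigma$ carries an infinite dimensional family of complete metrics conformal to $g$ with constant positive $Q$-curvature.
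\end{thm}

\begin{thm}\label{thm2}
Let $\Omega\subset\R^n$ be a smooth domain and $p>1$. Let $\Sigma\subset\Omega$ be a nonempty finite disjoint union of smooth closed submanifolds, whose dimensions $k_i$ satisfy
$$n-\frac{4p+4}{p-1}<k_i<n-\frac{4p}{p-1}.$$
Then the problem
\begin{equation}\label{eq:navier}
\D^2u=u^p\ \text{ in }\Omega,\qquad u=\D u=0\ \text{ on }\partial\Omega
\end{equation}
has a positive weak solution which is smooth in $\Omega\setminus\Sigma$ and tends to $+\infty$ at $\Sigma$. If some $k_i$ is positive, there is an infinite dimensional family of such solutions.
\end{thm}

\begin{rem}
In both theorems the family is a homeomorphic image of a ball of $\ell^\infty$, with the values of $u$ at a sequence of points as coordinates. Near $\Sigma$ each solution lies between two positive multiples of $\operatorname{dist}(\cdot,\Sigma)^{-4/(p-1)}$. We do not study finer asymptotics.
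\end{rem}

The proof in \cite{HS} takes place in weighted H\"older spaces. It uses the Fourier--Helgason transform, a maximum principle outside thin tubes, and separate blow-up arguments for injectivity and for surjectivity. The edge calculus supplies the right inverse and the dimension of the solution space, and global bifurcation supplies the radial solution. We keep the approximate solution of \cite{MP,HS} and replace these tools by the following observations.
\begin{itemize}
\item In the form $u=G|u|^p$, where $G$ is the Green operator, the problem needs only a sup norm. Positivity and the boundary conditions are then automatic.
\item By the Hahn--Banach theorem, uniform surjectivity in this norm follows from one inequality in $L^1$. If the inequality fails, averaging over all centres and scales selects a place to blow up, and the limit contradicts a Liouville theorem. So no Fredholm theory or parametrix is required.
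\item Disjoint rescaled copies of one test function give infinitely many free parameters.
\item The radial solution comes directly from Schauder's fixed point theorem.
\end{itemize}
Apart from textbook analysis, the only result we use without proof is the positivity theorem of \cite{GM}.

Several ideas are borrowed. Deducing surjectivity from injectivity of model operators at the dual weight is the strategy of \cite{MP}, and weighted sup norms are used in \cite{CD}. The radial solution is due to Guo, Wei and Zhou \cite{GWZ}, and the energy identity in the Appendix is of the kind used in \cite{GG}. The comparison and monotonicity arguments of Section \ref{sec:N} extend arguments that \cite{HS} gives for the two lowest spherical modes at frequency zero. Section \ref{sec:n} follows Beurling's idea \cite{Be} of extracting an exponential from the translates of a function. Section \ref{sec:surj} is in the spirit of the limit operator method \cite{CL,LS}, and the final iteration is that of Graves \cite{Gr}.

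\section{Preliminaries}

We treat the two theorems together. Either $X=M$, $P=P_g$ and $p=\frac{n+4}{n-4}$, or $X=\Omega$ with the Euclidean distance and $P=\D^2$. Put
$$\rho=\operatorname{dist}(\cdot,\Sigma),\qquad a=\frac4{p-1},\quad\text{so that }ap=a+4 .$$
For a component of $\Sigma$ of dimension $k$, put $N=n-k$ and $b=N-4-a$. In either theorem the hypothesis on the dimension says exactly that
\begin{equation}\label{eq:ab}
0<b<a .
\end{equation}
Objects that depend on $N$ refer to the component under consideration. The constants $c,C>0$ do not depend on the parameter $\ve$ introduced below. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$.

\subsection{The Green function and the function space}

There is a symmetric kernel $G$ on $X$, whose integral operator we also call $G$, such that
\begin{equation}\label{eq:G}
0<G(z,z')\le C\,d(z,z')^{4-n},\qquad GP\varphi=\varphi\quad\text{for }\varphi\in C_c^\infty(X).
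\end{equation}
On $M$, Propositions B and C of \cite{GM} state that under our curvature assumptions $P$ is positive definite and its Green function is positive. The upper bound holds for the inverse of any invertible elliptic operator of order $4<n$ on a closed manifold. On $\Omega$ we take $G=G_\Omega^2$, where $G_\Omega$ is the Dirichlet Green operator of $-\D$, whose kernel is positive and at most $C|z-z'|^{2-n}$.

Let $E$ be the Banach space of continuous functions on $X\setminus\Sigma$ with finite norm
$$\|w\|=\sup\rho^a|w| .$$

\begin{lem}\label{lem:G}
There is a constant $C_0$ with the following properties.
\begin{itemize}
\item[i)] If $|f|\le\rho^{-a-4}$, then $Gf\in E$ and $\|Gf\|\le C_0$.
\item[ii)] If $\rho^{-a}f\in L^1(X)$, then $\int_X\rho^{-a-4}|Gf|\le C_0\int_X\rho^{-a}|f|$.
\end{itemize}
In both cases $PGf=f$ in the sense of distributions on $X$.
\end{lem}

\begin{proof}
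Since $a+4<N$ for every component, $\int_{B(z,t)}\rho^{-a-4}\le Ct^{n-a-4}$ whenever $t\ge\rho(z)$. Hence the shell $B(z,t)\setminus B(z,t/2)$ contributes at most $Ct^{-a}$ to $G(\rho^{-a-4})(z)$. The ball $B(z,\rho(z)/2)$ contributes at most $C\rho(z)^{-a}$. Summing over $t=2^j\rho(z)$, $j\ge0$, gives $G(\rho^{-a-4})\le C_0\rho^{-a}$. This is the bound in i), and it yields ii) by the symmetry of $G$. The identity $PGf=f$ is dual to the one in \eqref{eq:G}, and the continuity in i) follows by elliptic regularity.
\end{proof}

Our goal is to find zeros of the continuous map
$$F:E\to E,\qquad F(u)=u-G|u|^p .$$

\subsection{Fermi coordinates}

Fix a small $\sigma>0$. The $\sigma$-neighbourhoods of the components of $\Sigma$ are then disjoint and relatively compact in $X$. Each $q\in\Sigma$ is the centre of Fermi coordinates $z=(x,y)\in\R^N\times\R^k$, $|z|<\sigma$, in which
$$\rho=r:=|x|,\qquad g_{ij}(0)=\delta_{ij},\qquad \tfrac12|z|\le d(z,q)\le2|z|,$$
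and the derivatives of $g_{ij}$ are bounded uniformly in $q$. In terms of Euclidean derivatives,
\begin{equation}\label{eq:fermi}
P=\D^2+O(|z|)\nabla^4+\sum_{j\le3}O(1)\nabla^j .
\end{equation}
Define the rescaled operator by $P_{s,q}[\varphi(s\,\cdot)]=s^4(P\varphi)(s\,\cdot)$. As $s\to0$, its coefficients converge to those of $\D^2$ in $C^\infty_{loc}(\R^n)$, uniformly in $q$.

\subsection{The radial solution}

On radial functions in $\R^N$, with $t=-\log r$, we have
$$r^4\D^2=\kappa(\partial_t),\qquad \kappa(s)=s(s+2)(N-4-s)(N-2-s).$$
Put $c_p=\kappa(a)^{1/(p-1)}$ and $A_p=p\kappa(a)$. The next statement is proved in the Appendix.

\begin{thm}\label{thm:v}
Assume \eqref{eq:ab}. The equation $\kappa(a+\partial_t)v=v^p$ has a smooth solution on $\R$ such that $v>0$ and $av+v'>0$. The functions $v,v',\dots,v^{(4)}$ are bounded and tend to $0$ at $-\infty$, while $v\to c_p$ and $v'\to0$ at $+\infty$.
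\end{thm}

We obtain solutions of $\D^2U=U^p$ in $\R^N\setminus\{0\}$ by setting
$$U_\lambda(r)=r^{-a}v\big(\log(\lambda/r)\big)\quad(0<\lambda<\infty),\qquad U_\infty(r)=c_pr^{-a}.$$
For $0<\lambda\le\infty$ let $W_\lambda=pU_\lambda^{p-1}$ and $Z_\lambda=-U_\lambda'$. The functions $r^4W_\lambda$ and $r^{a+1}Z_\lambda$ are positive and bounded, and
\begin{equation}\label{eq:WZ}
\lim_{r\to0}r^4W_\lambda=A_p,\qquad\lim_{r\to\infty}r^4W_\lambda\le A_p,\qquad\lim_{r\to0}r^{a+1}Z_\lambda=ac_p .
\end{equation}
Moreover $s^4W_\lambda(sr)=W_{\lambda/s}(r)$, and $W_\lambda\to W_\infty$ locally uniformly on $(0,\infty)$ as $\lambda\to\infty$.

\subsection{Approximate solutions}

For $0<\ve<1$ let $\bar u_\ve=\chi(\rho/\sigma)U_\ve(\rho)$ in the $\sigma$-neighbourhood of each component, and $\bar u_\ve=0$ elsewhere. Then $\|\bar u_\ve\|\le C$. The linearization of $F$ at $\bar u_\ve$ is
$$T_\ve w=w-G(V_\ve w),\qquad V_\ve=p\bar u_\ve^{p-1}.$$
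Since $v$ is bounded and $v(-\infty)=0$,
\begin{equation}\label{eq:V}
0\le\rho^4V_\ve\le C,\qquad\sup_{\rho\ge R\ve}\rho^4V_\ve\to0\quad\text{as }R\to\infty,\text{ uniformly in }\ve .
\end{equation}

\begin{lem}\label{lem:error}
$\|F(\bar u_\ve)\|\to0$ as $\ve\to0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:G} to $\varphi_s=(1-\chi(\rho/s))\bar u_\ve$ and let $s\to0$. Since $|P\varphi_s|\le C\rho^{-a-4}$, dominated convergence gives $F(\bar u_\ve)=G(P\bar u_\ve-\bar u_\ve^p)$, where $P\bar u_\ve$ is computed pointwise off $\Sigma$. A point with $\rho<\sigma$ has $|z|=\rho$ in the Fermi coordinates centred at the nearest point of $\Sigma$. So \eqref{eq:fermi} gives
$$\rho^{a+4}|P\bar u_\ve-\bar u_\ve^p|\le C\rho\sum_{j\le4}\big|v^{(j)}(\log(\ve/\rho))\big|\qquad\text{for }\rho<\sigma .$$
The terms produced by the cut-off obey this bound because they are supported in $\rho\ge\sigma/4$. The right side is $O(\sqrt\ve)$ for $\rho\le\sqrt\ve$. For $\rho\ge\sqrt\ve$ it tends to $0$ uniformly, since $\log(\ve/\rho)\le\frac12\log\ve$. Now use Lemma \ref{lem:G}.
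\end{proof}

\section{The model operator in $\R^N\setminus\{0\}$}\label{sec:N}

In this section and the next, $W=W_\lambda$ and $Z=Z_\lambda$ for some $0<\lambda\le\infty$.

\subsection{Indicial roots}

Let $s_*=\frac{N-4}2=\frac{a+b}2$ and $\beta=(s-s_*)^2$. Then $\kappa(s)=(s_*^2-\beta)((s_*+2)^2-\beta)$. This quadratic in $\beta$ is less than $A_p$ at $\beta=(a-s_*)^2$ and at $\beta=(s_*+2)^2$. It therefore equals $A_p$ at one real $\beta$ below the first value and at one above the second. Hence we can fix $0<\delta<\min\{b,\frac12\}$ such that the four roots of $\kappa(s)=A_p$ satisfy
\begin{equation}\label{eq:roots}
s_1<-2,\qquad b+\delta<\operatorname{Re}s_2\le\operatorname{Re}s_3<a-\delta,\qquad s_4>N-2 .
\end{equation}

For the first spherical harmonics we have $\D^2(r^{-s}\frac{x_1}r)=\kappa_1(s)\,r^{-s-4}\frac{x_1}r$, where
$$\kappa_1(s)=(s+1)(s+3)(N-3-s)(N-1-s).$$
This function increases on $[-1,s_*]$, so
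\begin{equation}\label{eq:k1}
\kappa_1(b-\delta)>\kappa_1(b-1)=b(b+2)(a+2)(a+4)=A_p .
\end{equation}

We shall count solutions with the following classical theorem, a special case of the roughness of exponential dichotomies \cite[Lecture 4]{Co}.

\medskip\noindent\textbf{Perron's theorem.} \emph{Suppose that the coefficients of $w^{(4)}+\sum_{j\le3}a_j(t)w^{(j)}=0$ are continuous and converge as $t\to+\infty$. Suppose that no root of the limiting characteristic polynomial has real part $\gamma$. Then the dimension of the space of solutions that are $O(e^{\gamma t})$ at $+\infty$ is the number of roots, with multiplicity, of real part less than $\gamma$. The first four derivatives of these solutions are also $O(e^{\gamma t})$.}

\subsection{Injectivity}

\begin{prop}\label{prop:N}
Let $\tau\ge0$, and let $w$ solve $(\tau-\D)^2w=Ww$ in $\R^N\setminus\{0\}$ with $w=O(r^{-b-\delta})$ at the origin. At infinity assume that $w=O(r^{-b+\delta})$ if $\tau=0$, and that $w$ has polynomial growth if $\tau>0$. Then $w\equiv0$.
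\end{prop}

\begin{proof}
We may take $w$ real. Since $b+\delta+4<N$, the function $r^{-4}w$ is integrable near $0$, and a cut-off argument shows that the equation holds across the origin. We claim that
\begin{equation}\label{eq:rep}
w=(\tau-\D)^{-2}(Ww),\qquad w=O(r^{-b+\delta})\ \text{ at infinity}.
\end{equation}
If $\tau=0$, the two sides of the identity differ by an entire biharmonic function that tends to zero, so they agree. If $\tau>0$, the identity holds for tempered distributions. In that case the kernel is integrable and decays exponentially, so each use of the identity improves the bound at infinity by a factor $r^{-4}$. This proves \eqref{eq:rep}.

Let $w_j(r)$ be the coefficient of $w$ along a spherical harmonic of degree $j$. We show that $w_j=0$.

\medskip\noindent\textbf{Case $j\ge1$.} On this mode $(\tau-\D)^{-1}$ acts as the Green operator of
$$-\partial_r^2-\frac{N-1}r\partial_r+\frac{j(j+N-2)}{r^2}+\tau .$$
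By the maximum principle its kernel is positive, and is largest for $j=1$, $\tau=0$. Let $\KK$ be the square of the Green operator for these values. Then
$$\KK(r^{-s-4})=\frac{r^{-s}}{\kappa_1(s)}\quad(-1<s<N-3),\qquad|w_j|\le\KK(W|w_j|),\qquad Z=\KK(WZ).$$
To see the last identity, note that $Z\frac{x_1}r=-\partial_{x_1}U_\lambda$ is annihilated by $\D^2-W$. Hence $Z-\KK(WZ)$ is a combination of $r^3,r,r^{3-N},r^{1-N}$. It is $O(r^{-a-1})$ on all of $(0,\infty)$, so it vanishes.

By \eqref{eq:WZ} and \eqref{eq:k1} there are $r_1$ and $\vartheta<1$ with $r^4W\le\vartheta\kappa_1(b-\delta)$ for $r\ge r_1$. The ratio $|w_j|/Z$ tends to $0$ at the origin, so it attains a maximum $t$ on $(0,r_1]$. The function $h=(|w_j|-tZ)_+$ vanishes on $(0,r_1]$ and satisfies $h\le\KK(Wh)$. Therefore
$$\sup r^{b-\delta}h\le\vartheta\sup r^{b-\delta}h<\infty,$$
and $|w_j|\le tZ$ everywhere. If $t>0$, this inequality is strict near $0$, and so $|w_j|\le\KK(W|w_j|)<t\KK(WZ)=tZ$ at every point. This contradicts the definition of $t$. Thus $t=0$ and $w_j=0$.

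\medskip\noindent\textbf{Case $j=0$.} In the variable $-\log r$ the radial equation has limiting characteristic polynomial $\kappa-A_p$. By \eqref{eq:roots} and Perron's theorem, its solutions that are $O(r^{-b-\delta})$ at $0$ form a line. With $\tilde\Phi=(\D-\tau)\Phi$, the radial equation for $\Phi$ reads
$$(r^{N-1}\Phi')'=r^{N-1}(\tau\Phi+\tilde\Phi),\qquad(r^{N-1}\tilde\Phi')'=r^{N-1}(\tau\tilde\Phi+W\Phi).$$
So if $\Phi,\Phi',\tilde\Phi,\tilde\Phi'$ are positive at $r=1/m$, they stay positive for $r>1/m$. Normalize such solutions so that their Cauchy data at $r=1$ have length one, and let $m\to\infty$ along a subsequence. The limit is a nonzero solution that is nonnegative and nondecreasing on $(0,\infty)$. It is bounded near $0$, so it spans the line, and $w_0$ is a multiple of it. Since $w_0\to0$ at infinity, $w_0=0$.
\end{proof}

\section{The model operator on $\R^n\setminus\R^k$}\label{sec:n}

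\begin{prop}\label{prop:n}
If $\D^2\phi=W(r)\phi$ in $\R^n\setminus\R^k=\{(x,y):x\ne0\}$ and
\begin{equation}\label{eq:int}
\int r^{\delta-a-4}(1+|z|)^{-k-2\delta}|\phi|\,dz<\infty,
\end{equation}
then $\phi\equiv0$.
\end{prop}

\begin{proof}
As $r^4W$ is bounded, interior estimates give $|\phi(z)|\le Cr^{-n}\int_{B(z,r/2)}|\phi|$. The weight in \eqref{eq:int} varies by a bounded factor on this ball. Integrating in $y$, we get for every $x\neq0$
\begin{equation}\label{eq:slice}
\int_{\R^k}(1+r+|y|)^{-k-2\delta}|\phi(x,y)|\,dy\le Cr^{-N}r^{a+4-\delta}=Cr^{-b-\delta}.
\end{equation}
In particular $\phi(x,\cdot)$ is tempered. We claim that its spectrum, that is, the support of its Fourier transform in $y$, lies in $\{0\}$. Granting this, $\phi(x,\cdot)$ is a polynomial, and it is constant by \eqref{eq:slice} because $2\delta<1$. Then \eqref{eq:slice} reads $|\phi|\le Cr^{-b-\delta}(1+r)^{2\delta}$, and Proposition \ref{prop:N} with $\tau=0$ gives $\phi\equiv0$. If $k=0$, only this last step is needed.

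Suppose that $\xi\ne0$ lies in the spectrum of some $\phi(x,\cdot)$. For each $m\ge1$, convolution in $y$ with a suitable Schwartz function turns $\phi$ into a solution $\psi_m\not\equiv0$ with spectrum in $B(\xi,1/m)$. By \eqref{eq:slice}, the quotient
$$\frac{|\psi_m(x,y)|}{\mu(r)(1+|y|/m)^{k+1}},\qquad\text{where }\mu(r)=r^{-b-\delta}(1+r)^{k+1},$$
is bounded for each $m$. Choose $(x_m,y_m)$ where it exceeds half its supremum, and put $r_m=|x_m|$. Translate $y_m$ to $0$ and multiply $\psi_m$ by a constant. Since $1+|y+y_m|/m\le(1+|y|/m)(1+|y_m|/m)$, we obtain
$$|\psi_m(x,y)|\le2\mu(r)(1+|y|/m)^{k+1},\qquad|\psi_m(x_m,0)|=\mu(r_m).$$

Along a subsequence one of three cases occurs. In each of them the functions indicated converge locally uniformly, by interior estimates, and also as tempered distributions in $y$. The limit is nonzero, is bounded in $y$, and has a one-point spectrum. So it is an exponential in $y$ times a function $w(x)$.

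\smallskip\noindent\textbf{Case 1: $x_m\to x_\infty\ne0$.} Then $\psi_m\to e^{i\xi\cdot y}w(x)$, with $|w|\le2\mu$ and $(|\xi|^2-\D)^2w=Ww$. This contradicts Proposition \ref{prop:N}.

\smallskip\noindent\textbf{Case 2: $r_m\to0$.} The functions $\psi_m(r_mz)/\mu(r_m)$ have spectra shrinking to $\{0\}$. They converge to $w(x)$, with $|w|\le2r^{-b-\delta}$ and $\D^2w=W_\infty w$. This again contradicts Proposition \ref{prop:N}.

\smallskip\noindent\textbf{Case 3: $r_m\to\infty$.} Then $\psi_m(x_m+x,y)/\mu(r_m)\to e^{i\xi\cdot y}w(x)$. The limit is a bounded nonconstant biharmonic function on $\R^n$, which is impossible.
\end{proof}

\section{Uniform surjectivity of $T_\ve$ on $E$}\label{sec:surj}

\begin{prop}\label{prop:surj}
There is a constant $C_1$ such that, for all small $\ve$ and all $f\in E$, the equation $T_\ve w=f$ has a solution $w\in E$ with $\|w\|\le C_1\|f\|$.
\end{prop}

\begin{proof}
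\textbf{Step 1: duality.} Let $Y=L^1(X,\rho^{-a}dz)$. Under the pairing $\int w\psi$, its dual is $\{w:\rho^aw\in L^\infty\}$. By Lemma \ref{lem:G} and \eqref{eq:V}, the operator $\psi\mapsto\psi-V_\ve G\psi$ is bounded on $Y$. It suffices to prove that for small $\ve$
\begin{equation}\label{eq:L1}
\|\psi\|_Y\le C_1\|\psi-V_\ve G\psi\|_Y\qquad\text{for all }\psi\in Y.
\end{equation}
Indeed, $\psi-V_\ve G\psi\mapsto\int f\psi$ is then a well defined functional of norm at most $C_1\|f\|$ on a subspace of $Y$. A Hahn--Banach extension is a function $w$ with $\rho^a|w|\le C_1\|f\|$ and $w=f+G(V_\ve w)$ almost everywhere. The right side belongs to $E$ by Lemma \ref{lem:G}.

Suppose that \eqref{eq:L1} fails. Then there are $\ve_m\to0$ and $\psi_m$ with $\|\psi_m\|_Y=1$ such that, with $\phi_m=G\psi_m$ and $V_m=V_{\ve_m}$,
$$\int_X\rho^{-a}|P\phi_m-V_m\phi_m|\le\frac1m,\qquad\int_X\rho^{-a-4}|\phi_m|\le C_0 .$$
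For $m\ge2$ it follows that $\int\rho^{-a}V_m|\phi_m|\ge\frac12$. By \eqref{eq:V} we can fix $R$ so that the region $\rho\ge R\ve_m$ contributes at most $\frac14$ to this integral. Hence, for some component $\Sigma'$ of $\Sigma$ and along a subsequence,
\begin{equation}\label{eq:mass}
\int_{\{d(\cdot,\Sigma')<R\ve_m\}}\rho^{-a-4}|\phi_m|\ge c,\qquad\int_X\Theta_m\le C_0+1,
\end{equation}
where $\Theta_m=\rho^{-a-4}|\phi_m|+m\rho^{-a}|P\phi_m-V_m\phi_m|$.

\medskip\noindent\textbf{Step 2: choice of a centre and a scale.} For $s>0$ and $q\in\Sigma'$ put
$$\omega_{s,q}(z)=\frac{(s\rho(z))^\delta}{(s+d(z,q))^{k+2\delta}},\qquad B_{s,q}=\{z:\ d(z,q)<s,\ \rho(z)>s/4\}.$$
Let $dq$ be the volume measure of $\Sigma'$ (a unit mass if $k=0$). It gives mass at most $Ct^k$ to a ball of radius $t$, and $d(z,q)\ge\rho(z)$. So for every $z\in X\setminus\Sigma$
$$\int_0^\infty\!\!\int_{\Sigma'}\omega_{s,q}(z)\,dq\,\frac{ds}s\le C\int_0^\infty\frac{(s\rho)^\delta}{(s+\rho)^{2\delta}}\,\frac{ds}s\le C .$$
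On the other hand, if $0<d(z,\Sigma')<R\ve_m$, then
$$\int_0^{4R\ve_m}\!\!\int_{\Sigma'}s^{-k}\mathbf 1_{B_{s,q}}(z)\,dq\,\frac{ds}s\ge c .$$
Indeed, $z\in B_{s,q}$ whenever $2\rho(z)<s<4\rho(z)$ and $q$ is within distance $\rho(z)$ of the point of $\Sigma'$ nearest to $z$. Integrate the first bound against $\Theta_m$ and the second against $\rho^{-a-4}|\phi_m|$. By \eqref{eq:mass} and Fubini's theorem, there are $s_m<4R\ve_m$ and $q_m\in\Sigma'$ such that
\begin{equation}\label{eq:good}
\int_X\omega_{s_m,q_m}\Theta_m<Cs_m^{-k}\int_{B_{s_m,q_m}}\rho^{-a-4}|\phi_m|,
\end{equation}
with $C$ independent of $m$. In particular the right side is positive.

\medskip\noindent\textbf{Step 3: blow-up.} In Fermi coordinates at $q_m$, let $\tilde\phi_m$ be the multiple of $\phi_m(s_m\,\cdot)$ with
$$\int_{\{|z|\le2,\ r\ge1/4\}}|\tilde\phi_m|\,dz=1 .$$
Put $\tilde V_m=s_m^4V_m(s_m\,\cdot)$ and $\tilde P_m=P_{s_m,q_m}$. Rescaling \eqref{eq:good} gives
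$$\int_{|z|<\sigma/s_m}r^{\delta-a-4}(1+|z|)^{-k-2\delta}\Big(|\tilde\phi_m|+m\,r^4|\tilde P_m\tilde\phi_m-\tilde V_m\tilde\phi_m|\Big)dz\le C .$$
Along a subsequence $\ve_m/s_m\to\lambda\in[\frac1{4R},\infty]$, so $\tilde V_m\to W_\lambda$ locally uniformly in $\R^n\setminus\R^k$. Thus $\tilde\phi_m$ and $\tilde P_m\tilde\phi_m$ are bounded in $L^1_{loc}(\R^n\setminus\R^k)$. This space embeds in $W^{-1,\gamma}_{loc}$ for $1<\gamma<\frac n{n-1}$, so interior estimates bound $\tilde\phi_m$ in $W^{3,\gamma}_{loc}$. A subsequence therefore converges in $L^1_{loc}$ to some $\phi$, which is nonzero by the normalization. It solves $\D^2\phi=W_\lambda\phi$, and it satisfies \eqref{eq:int} by Fatou's lemma. This contradicts Proposition \ref{prop:n}.
\end{proof}

\section{The iteration argument}

We begin with the free parameters.

\begin{lem}\label{lem:H}
Suppose that $\Sigma$ has a component of positive dimension, and fix $\ve\in(0,1)$ and $\theta>0$. There are points $z_m\in X\setminus\Sigma$ and a linear isometry $H:\ell^\infty\to E$ such that $\|T_\ve H\|\le\theta$ and $\Pi H=I$, where $\Pi w=\big((\rho^aw)(z_m)\big)_{m\ge1}$.
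\end{lem}

\begin{proof}
The radial solutions of $(1-\D)^2w=A_pr^{-4}w$ in $\R^N\setminus\{0\}$ form a space of dimension four. By \eqref{eq:roots} and Perron's theorem, those that are $O(r^{-a+\delta})$ at $0$ form a subspace of dimension three. In the variable $r$, the limiting polynomial at infinity is $(s^2-1)^2$, so those that are $O(e^{-r/2})$ form a subspace of dimension two. Take a real $w\ne0$ in both subspaces. Then $\zeta_0=w(r)\cos y_1$ satisfies
$$\D^2\zeta_0=W_\infty\zeta_0,\qquad r^{a+j}|\nabla^j\zeta_0|\le C\min\{r^\delta,e^{-r/3}\}\quad(0\le j\le4).$$
Let $\zeta=\chi(|z|/R)(1-\chi(Rr))\zeta_0\in C_c^\infty(\R^n\setminus\R^k)$. As $R\to\infty$ we have $\sup r^{a+4}|(\D^2-W_\infty)\zeta|=O(R^{-\delta})$, while $\max r^a|\zeta|$ stays away from $0$. Taking $R$ large and multiplying by a constant, we arrange that
$$\max r^a|\zeta|=\max r^a\zeta=1,\qquad\max r^{a+4}|(\D^2-W_\infty)\zeta|<\theta/C_0 .$$

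In Fermi coordinates at a point $q$ of the component, put $\zeta_m(z)=s_m^{-a}\zeta(z/s_m)$. Here $s_m\to0$ so fast that the supports are disjoint. Since $(P_{s,q}-W_{\ve/s})\zeta\to(\D^2-W_\infty)\zeta$ uniformly as $s\to0$, we may also assume that $\rho^{a+4}|(P-V_\ve)\zeta_m|\le\theta/C_0$ for all $m$. Choose $z_m$ with $(\rho^a\zeta_m)(z_m)=1$, and let $H\alpha=\sum\alpha_m\zeta_m$. Then $H$ is an isometry and $\Pi H=I$. By \eqref{eq:G} and dominated convergence, $T_\ve H\alpha=G\big(\sum\alpha_m(P-V_\ve)\zeta_m\big)$. Lemma \ref{lem:G} now gives $\|T_\ve H\|\le\theta$.
\end{proof}

To make the solutions depend continuously on the parameters we use the Bartle--Graves theorem, in the following form \cite[Proposition 7.2]{Mi}. \emph{If $T$ is a bounded linear map between Banach spaces and every $f$ has a preimage of norm at most $C_1\|f\|$, then $T$ has a continuous, possibly nonlinear, right inverse $S_0$ with $\|S_0(f)\|\le2C_1\|f\|$.}

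\begin{prop}\label{prop:solve}
Let $\eta>0$. For all small $\ve$ there is $u\in E$ with $F(u)=0$ and $\|u-\bar u_\ve\|\le\eta$. If $\Sigma$ has a component of positive dimension, the set of such $u$ contains a homeomorphic image of a ball of $\ell^\infty$.
\end{prop}

\begin{proof}
We have $\rho^{a+4}|u|^p=|\rho^au|^p$, and the derivative of $t\mapsto|t|^p$ is uniformly continuous on bounded sets. By Lemma \ref{lem:G} we may therefore decrease $\eta$, independently of $\ve$, so that
\begin{equation}\label{eq:nonlin}
\|F(u)-F(u')-T_\ve(u-u')\|\le\frac{\|u-u'\|}{16C_1}
\end{equation}
for all $u,u'$ in the ball $\mathcal B=\{\|u-\bar u_\ve\|\le\eta\}$. Using Lemma \ref{lem:error}, fix $\ve$ so small that $\|F(\bar u_\ve)\|<\eta/(16C_1)$ and Proposition \ref{prop:surj} applies. Let $S_0$ be a Bartle--Graves inverse of $T_\ve$. Take $H,\Pi$ from Lemma \ref{lem:H} with $\theta=1/(8C_1)$; if $\Sigma$ is finite, take $H=0$ and $\Pi=0$. Since $\|\Pi\|\le1$, the continuous map $S=(I-H\Pi)S_0$ satisfies
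\begin{equation}\label{eq:S}
\Pi S(f)=0,\qquad\|S(f)\|\le4C_1\|f\|,\qquad\|T_\ve S(f)-f\|\le\tfrac14\|f\| .
\end{equation}

For $\alpha$ in a small ball about $0$ in $\ell^\infty$, the function $u_0=\bar u_\ve+H\alpha$ satisfies $\|u_0-\bar u_\ve\|\le\eta/2$ and $\|F(u_0)\|\le\eta/(16C_1)$. Define
$$u_{m+1}=u_m-S(F(u_m)).$$
If $u_m,u_{m+1}\in\mathcal B$, then \eqref{eq:nonlin} and \eqref{eq:S} give $\|F(u_{m+1})\|\le(\frac14+\frac14)\|F(u_m)\|$. By induction, all the $u_m$ lie in $\mathcal B$, and
$$\|F(u_m)\|\le2^{-m}\frac\eta{16C_1},\qquad\|u_{m+1}-u_m\|\le2^{-m}\frac\eta4 .$$
So $u_m$ converges to a zero $u^\alpha\in\mathcal B$ of $F$. The convergence is uniform in $\alpha$, hence $\alpha\mapsto u^\alpha$ is continuous. If $\Sigma$ is not finite, then $\Pi(u^\alpha-\bar u_\ve)=\Pi H\alpha=\alpha$, so this map is a homeomorphism onto its image.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

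Apply Proposition \ref{prop:solve} with $\eta$ smaller than the constant $c_p$ of every component. Since $\rho^a\bar u_\ve\to c_p$ at $\Sigma$, each of the resulting solutions satisfies
\begin{equation}\label{eq:two}
c\rho^{-a}\le u\le C\rho^{-a}\qquad\text{near }\Sigma .
\end{equation}
In particular $u\not\equiv0$, and so $u=G|u|^p$ is positive. By Lemma \ref{lem:G}, $Pu=u^p$ in the sense of distributions on $X$. Elliptic regularity shows that $u$ is smooth off $\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $u$ solves \eqref{eq:main}, so $\bar g=u^{\frac4{n-4}}g$ has $Q$-curvature $\frac2{n-4}$. Here $a=\frac{n-4}2$, and \eqref{eq:two} gives $\bar g\ge c\rho^{-2}g$ near $\Sigma$. Thus $\log\rho$ is a proper Lipschitz function on $(M\setminus\Sigma,\bar g)$, and $\bar g$ is complete. As $k>0$, Proposition \ref{prop:solve} gives a family of distinct such metrics parametrized by a ball of $\ell^\infty$.
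\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $u=G_\Omega h$, where $h=G_\Omega(u^p)=-\D u$. The computation in Lemma \ref{lem:G}, with the kernel $|z-z'|^{2-n}$, gives $h\le C\rho^{-a-2}$. So $u$ and $h$ are Dirichlet potentials of functions that are bounded near $\partial\Omega$ and have finite Newtonian potentials there. Both therefore vanish on $\partial\Omega$, and $u$ solves \eqref{eq:navier}. It blows up at $\Sigma$ by \eqref{eq:two}. The last assertion follows from Proposition \ref{prop:solve}.
\end{proof}

\section{Appendix: The radial solution}

\begin{proof}[Proof of Theorem \ref{thm:v}]
Write $\partial=\partial_t$ and
\begin{align*}
\DD=\kappa(a+\partial)&=(a+\partial)(a+2+\partial)(b+2-\partial)(b-\partial)\\
&=\partial^4+c_3\partial^3+c_2\partial^2-c_1\partial+\kappa(a).
\end{align*}
By \eqref{eq:ab}, the coefficients $c_3=2(a-b)$ and $c_1=\kappa(a)\big(\frac1b+\frac1{b+2}-\frac1a-\frac1{a+2}\big)$ are positive. Each factor of $\DD$ has a positive inverse on bounded continuous functions, namely
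$$(\gamma\pm\partial)^{-1}f(t)=\int_0^\infty e^{-\gamma s}f(t\mp s)\,ds\qquad(\gamma>0).$$
The inverse of the product of the first three factors is convolution with a kernel $K>0$, and $K*e^{\beta t}=C_\beta e^{\beta t}$ for $0\le\beta<b+2$.

\medskip\noindent\textbf{Step 1: a fixed point.} Fix $\Lambda$ with $\Lambda^{p-1}\int_0^\infty K(s)e^{-pbs}ds>b$, and put $f(v)=\min\{v_+,\Lambda\}^p$. On the closed convex set $\{v\in C(\R):v\le e^{bt}\}$, with the topology of locally uniform convergence, consider the map
$$v\mapsto e^{bt}-\int_{-\infty}^te^{b(t-s)}\,(K*f(v))(s)\,ds .$$
Choose $b<\beta<\min\{pb,b+2\}$. On this set $f(v)$ and $K*f(v)$ lie between $0$ and $Ce^{\beta t}$. So the map sends the set continuously into itself, and its image is bounded in $C^1_{loc}$. The Schauder--Tychonoff theorem gives a fixed point $v$. It satisfies $v'=bv-K*f(v)$, and $e^{-bt}v$ is nonincreasing with limit $1$ at $-\infty$.

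Suppose that $v$ reaches the value $\Lambda$, for the first time at $t_0$. Then $v(t_0-s)\ge\Lambda e^{-bs}$ for $s\ge0$, and
$$0\le v'(t_0)\le b\Lambda-\Lambda^p\int_0^\infty K(s)e^{-pbs}ds<0,$$
which is absurd. Hence $v<\Lambda$ and $f(v)=v_+^p$.

\medskip\noindent\textbf{Step 2: positivity.} Let $h=\DD^{-1}(v_+^p)>0$. The functions $h,\dots,h^{(4)}$ are bounded, and they tend to $0$ at each end of $\R$ where $v_+$ does. Since $(b-\partial)(v-h)=0$ and $v<\Lambda$, we have $v=h-\theta e^{bt}$ with $\theta\ge0$. Multiplying $\DD h=v_+^p$ by $h'$ and integrating gives
\begin{equation}\label{eq:energy}
\begin{split}
\int_{-\infty}^tv_+^ph'+\int_{-\infty}^t\big(c_3h''^2+c_1h'^2\big)
={}&h'h'''-\tfrac12h''^2+c_3h'h''\\&+\tfrac12c_2h'^2+\tfrac12\kappa(a)h^2,
\end{split}
\end{equation}
where the right side is evaluated at $t$. If $\theta>0$, then $v_+$ vanishes for large $t$, and \eqref{eq:energy} gives $\int_\R v_+^ph'\le0$. This leads to the contradiction
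$$0=\int_\R v_+^pv'=\int_\R v_+^ph'-b\theta\int_\R v_+^pe^{bt}<0 .$$
Thus $v=h=\DD^{-1}(v^p)>0$, and $v$ is smooth. Also $(a+\partial)v>0$, since it is obtained from $v^p$ by inverting the other three factors.

\medskip\noindent\textbf{Step 3: the limit at $+\infty$.} The first integral in \eqref{eq:energy} now equals $v^{p+1}(t)/(p+1)$, so $v',v''\in L^2(\R)$. As the derivatives of $v$ up to order four are bounded, $v'$, $v''$ and $v'''$ tend to $0$ at $+\infty$. Then \eqref{eq:energy} shows that
$$\frac{\kappa(a)}2v^2-\frac{v^{p+1}}{p+1}\longrightarrow\int_\R\big(c_3v''^2+c_1v'^2\big)>0 .$$
The function of $v$ on the left has finite level sets, so $v$ tends to a limit $v_\infty>0$. Finally, $v=\DD^{-1}(v^p)$ gives $v_\infty=v_\infty^p/\kappa(a)$, that is, $v_\infty=c_p$.
\end{proof}

\end{document}
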